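\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Eg}{\mathbb{E}^{g}}
\newcommand{\ku}{\overline{\kappa}}
\newcommand{\kl}{\underline{\kappa}}

\begin{document}

\title{Solvability of BSDEs with Generators of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \textbf{Abstract.} We consider the scalar backward stochastic
differential equation whose generator $g(z)$ is an arbitrary continuous
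function. It has a bounded solution for every bounded terminal value if and
only if $g(z)/|z|^{2}$ is, at infinity, either bounded on both sides or
unbounded on both sides. For every $g$, it has a bounded solution when the
terminal value is a bounded, almost surely continuous functional of the path of
a diffusion. When $g$ is locally Lipschitz and grows like $|z|^{q}$ with $q>2$,
the minimal supersolution is a solution for all bounded $\alpha$-H\"older
functionals of the Brownian path if and only if $\alpha\geq (q-2)/(q-1)$.}

\section{Introduction}

A backward stochastic differential equation (BSDE) asks for an adapted process
with a prescribed value $\xi$ at the final time. In its basic nonlinear form it
reads
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T g(Z_s)\,ds-\int_t^T Z_s\,dW_s,\qquad t\in[0,T].
\end{equation}
Pardoux and Peng \cite{PP} solved it for Lipschitz generators. Kobylanski
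\cite{K} showed that every bounded $\xi$ admits a bounded solution as soon as
$g$ is continuous and $|g(z)|\leq C(1+|z|^2)$.

In 2011 Delbaen, Hu and Bao \cite{DHB} studied generators of faster growth. For
a nonnegative \emph{convex} superquadratic $g$ they proved that some bounded
$\xi$ admits no bounded solution, and that a bounded solution is never unique.
They also obtained a solution when $\xi$ is a bounded continuous function of
the final value of a diffusion with additive noise. Richou \cite[2012]{R} and
Masiero and Richou \cite[2013]{MR} treated Markovian equations with unbounded
data. Cheridito and Nam \cite[2014]{CN} treated terminal values with bounded
Malliavin derivative, which include the Lipschitz functionals of the Brownian
path. For convex generators and bounded \emph{uniformly continuous}
functionals, Cheridito and Stadje \cite[2012]{CS} constructed a minimal
continuous supersolution, that is, a process satisfying (\ref{bsde}) up to an
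additional increasing term. A general theory of minimal supersolutions is
given in \cite{DHK}.

These works leave three questions which, to our knowledge, have remained open.
For which generators, convex or not, is (\ref{bsde}) solvable for all bounded
$\xi$? Is it solvable when $\xi$ is only a continuous functional of the path?
And is the minimal supersolution of \cite{CS} in fact a solution?

In this paper we answer all three for equation (\ref{bsde}), assuming in the
first two cases only that $g$ is continuous. Put
\begin{equation*}
\ku=\limsup_{|z|\to\infty}\frac{g(z)}{|z|^2},\qquad
\kl=\liminf_{|z|\to\infty}\frac{g(z)}{|z|^2}.
\end{equation*}
Every bounded $\xi$ admits a bounded solution if and only if
\begin{equation*}
-\infty<\kl\leq\ku<+\infty\qquad\text{or}\qquad \kl=-\infty,\ \ \ku=+\infty .
\end{equation*}
Thus superquadratic growth is not in itself an obstruction: $g(z)=z^3$ is always
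solvable, while $g(z)=|z|^3$ is not. The second question has a positive answer
for every $g$, even for almost surely continuous functionals of a degenerate
diffusion with multiplicative noise. The third has a negative answer, with an
exact threshold. For $g(z)=|z|^q$, $q>2$, the minimal supersolution is a solution
for all bounded $\alpha$-H\"older functionals of the path if and only if
\begin{equation*}
\alpha\geq\frac{q-2}{q-1}.
\end{equation*}

Our test processes and submartingale criterion draw on the work of Jia and Peng \cite{JP} on $g$-convex
functions. They reduce Jensen's inequality for a function $h$ to a pointwise
inequality between $\frac12h''|z|^2$ and the generator, and they test it on the
forward equation with $Z$ frozen at a constant $z$. For Lipschitz $g$ the term
$\frac12h''|z|^2$ always wins for large $z$. For general $g$ it may lose, and the
outcome decides solvability. If it wins on one side, an exponential transform gives a
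comparison principle. If it loses on one side, the test processes move $Y$ in one
direction almost instantly and almost without noise. At the critical H\"older
exponent the two terms balance, and we use a function $h$ adapted to that scale.

Some other ingredients have known sources. The fast descent by large constant
values of $Z$ is the device behind the counterexamples of \cite{DHB}. Reaching a
terminal value by infinitely many corrections goes back to Dudley \cite{D}. Our
counterexample is a nonlinear version of the martingales of Az\'ema and Yor
\cite{AY}. The exponent $(q-2)/(q-1)$ is familiar from the regularity theory of
superquadratic Hamilton--Jacobi equations \cite{CLP}.

Section \ref{sec2} collects the facts about supersolutions that we
need. Bounded terminal values are treated in Section \ref{sec3},
and continuous functionals in Section \ref{sec4}. The critical exponent is
established in Section \ref{sec5}. Section \ref{sec6} draws consequences for
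uniqueness and for minimal solutions.

\section{Some Facts about Supersolutions}\label{sec2}

Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\F,P)$, let $(\F_t)$ be
its augmented natural filtration, and fix $T>0$. Throughout, $\xi\in
L^\infty(\F_T)$ and
\begin{equation*}
g:\R^d\to\R\ \text{ is continuous},\qquad g(0)=0 .
\end{equation*}
The normalization costs nothing: replace $g$ by $g-g(0)$ and $Y_t$ by
$Y_t-g(0)(T-t)$. With it, constants solve the equation.

\begin{definition}\label{def-sol}
A supersolution of $(g,\xi)$ is a triple $(Y,Z,K)$ such that
\begin{equation*}
Y_t=\xi+\int_t^T g(Z_s)\,ds+K_T-K_t-\int_t^T Z_s\,dW_s,\qquad t\in[0,T].
\end{equation*}
Here $Y$ is bounded, adapted and RCLL (right continuous with left limits), $K$ is
adapted, RCLL and nondecreasing with $K_0=0$, and $Z$ is progressively
measurable with $\int_0^T(|Z_s|^2+|g(Z_s)|)\,ds<\infty$ a.s. It is a solution if
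$K=0$. A solution is integrable if $E\int_0^T(|Z_s|^2+|g(Z_s)|)\,ds<\infty$, and
regular if $Z$ is bounded. We call $(g,\xi)$ solvable if it has a solution.
\end{definition}

Thus all solutions in this paper are bounded. Since $Y$ determines $Z$ and $K$,
we often name only $Y$. A supersolution can only jump downwards. The definition
and the lemmas below apply equally on subintervals of $[0,T]$.

\begin{definition}
The generator $g$ is
\begin{equation*}
\begin{cases}
\text{quadratic} & \text{if }\kl>-\infty,\ \ku<+\infty;\\
\text{of upper type} & \text{if }\kl>-\infty,\ \ku=+\infty;\\
\text{of lower type} & \text{if }\kl=-\infty,\ \ku<+\infty;\\
\text{two-sided} & \text{if }\kl=-\infty,\ \ku=+\infty.
\end{cases}
\end{equation*}
\end{definition}

Put $\check g(z)=-g(-z)$. Then $(Y,Z)$ solves $(g,\xi)$ if and only if $(-Y,-Z)$
solves $(\check g,-\xi)$. This exchanges the upper and lower types. Note also
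that $\kl>-\infty$ means
\begin{equation}\label{lower}
g(z)\geq -C_0(1+|z|^2),\quad z\in\R^d,\qquad\text{for some }C_0>0 .
\end{equation}

We use the operator of \cite{JP} in a form suited to the difference of two
processes. For $h\in C^2(\R)$ set
\begin{equation*}
\mathcal{L}_g^{y,z,v}h:=\frac12h''(y)|z-v|^2+h'(y)\big(g(z)-g(v)\big).
\end{equation*}

\begin{lemma}\label{lem-ito}
Let $(Y,Z,K)$ be a supersolution and $(U,V)$ a solution, with arbitrary terminal
values, and let $D=U-Y$. If $h\in C^2(\R)$ is convex, then
\begin{equation*}
h(D_t)-\int_0^t\mathcal{L}_g^{D_s,Z_s,V_s}h\,ds-\int_{(0,t]}h'(D_{s-})\,dK_s
-\int_0^t h'(D_s)(V_s-Z_s)\,dW_s
\end{equation*}
is nondecreasing in $t$.
\end{lemma}

\begin{proof}
We have $dD=(g(Z)-g(V))\,dt+dK+(V-Z)\,dW$. Apply It\^o's formula. The jump
corrections are nonnegative because $h$ is convex.
\end{proof}

\begin{lemma}\label{lem-comp}
Let $(U,V)$ be a regular solution and $(Y,Z,K)$ a supersolution. Assume that
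$\kl>-\infty$ or that $Z$ is bounded. Then
\begin{equation*}
U_t-Y_t\leq\|(U_T-Y_T)^+\|_\infty,\qquad t\in[0,T].
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. There is $\gamma>0$ such that
\begin{equation*}
\frac\gamma2|z-v|^2+g(z)-g(v)\geq-\varepsilon
\end{equation*}
for $|v|\leq\|V\|_\infty$ and for all $z$ (in the second case, for all
$|z|\leq\|Z\|_\infty$). Indeed, if $|z-v|\leq\delta$ with $\delta$ small, this
follows from uniform continuity of $g$ on balls. If $|z-v|>\delta$, then
$g(v)-g(z)\leq C(1+|z-v|^2)\leq C(1+\delta^{-2})|z-v|^2$.

For $h(y)=e^{\gamma y}$ we thus have $\mathcal{L}_g^{y,z,v}h\geq-\gamma\varepsilon
h(y)$. By Lemma \ref{lem-ito}, $e^{\gamma(U_t-Y_t+\varepsilon t)}$ is a local
submartingale. It is bounded, so it is a submartingale, and
$U_t-Y_t\leq\|(U_T-Y_T)^+\|_\infty+\varepsilon T$. Let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem-energy}
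Assume (\ref{lower}). Every supersolution with $|Y|\leq M$ satisfies
\begin{equation*}
E\Big[\int_0^T\big(|Z_s|^2+|g(Z_s)|\big)ds+K_T\Big]\leq C,
\end{equation*}
where $C$ depends only on $C_0$, $M$ and an upper bound for $T$.
\end{lemma}

\begin{proof}
Let $\gamma=4C_0+2$ and $h(y)=e^{\gamma y}$. Since $g(z)\geq
|g(z)|-2C_0(1+|z|^2)$, for $|y|\leq M$ we have
\begin{equation}\label{energy}
\mathcal{L}_g^{y,z,0}h\geq\gamma e^{-\gamma M}\big(|z|^2+|g(z)|\big)
-2C_0\gamma e^{\gamma M}.
\end{equation}
Apply Lemma \ref{lem-ito} with $U=0$, localize the stochastic integral, take
expectations and use monotone convergence.
\end{proof}

We now turn to the test processes with constant $Z$.

\begin{lemma}\label{lem-test}
Assume $\ku=+\infty$, and let $\ell,\varepsilon,\delta>0$. There is $z\in\R^d$
with $g(z)\geq|z|^2$ such that $N_t=-g(z)t+z\cdot W_t$ satisfies
\begin{equation}\label{descent}
P\Big(\max_{t\leq\delta}N_t<\varepsilon,\ \ N_\delta\leq-\ell\Big)\geq1-\varepsilon .
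\end{equation}
\end{lemma}

\begin{proof}
Let $z\neq0$ and $g(z)\delta>\ell$. The process $\exp(2g(z)N_t/|z|^2)$ is a
martingale. The maximal inequality and Chebyshev's inequality give
\begin{equation*}
P\Big(\max_{t\leq\delta}N_t\geq\varepsilon\Big)\leq e^{-2\varepsilon g(z)/|z|^2},
\qquad
P(N_\delta>-\ell)\leq\frac{|z|^2\delta}{(g(z)\delta-\ell)^2}.
\end{equation*}
Both bounds tend to $0$ when $|z|\to\infty$ and $g(z)/|z|^2\to+\infty$.
\end{proof}

If $\kl=-\infty$, the lemma applied to $\check g$ gives $z$ with $g(z)\leq-|z|^2$
for which $-N$ satisfies (\ref{descent}). We speak of a \emph{descending} vector
$z$ in the first case and of an \emph{ascending} vector in the second.

The next statement shows that the four types record which Jensen inequalities
are available.

\begin{proposition}
The following are equivalent:

(i) $\kl>-\infty$;

(ii) there are a continuous strictly increasing $h$ and a constant $C$ such that
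$h(-Y_t)+Ct$ is a submartingale for every solution with $|Y|\leq2$.
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii): Use Lemma \ref{lem-ito} and (\ref{energy}) with $M=2$.

(ii) $\Rightarrow$ (i): Suppose $\kl=-\infty$, and take an ascending vector $z$
for $\ell=1$ and $\varepsilon=\delta<1\wedge T$. Let $Y=-1+N$, stopped on reaching
$\{-2,0\}$ or at time $\delta$. This is a solution with $P(Y_\delta=0)\geq1-\delta$.
Hence $h(1)\leq h(0)+\delta(h(2)-h(0))+C\delta$, which is false for small $\delta$.
\end{proof}

\section{Solvability for Bounded Terminal Values}\label{sec3}

\begin{theorem}\label{thm-all}
For a continuous generator $g$, the following are equivalent:

(i) $(g,\xi)$ is solvable for every $\xi\in L^\infty(\F_T)$;

(ii) $(g,\xi)$ has an integrable solution for every $\xi\in L^\infty(\F_T)$;

(iii) $g$ is quadratic or two-sided.
\end{theorem}

\begin{remark}
A nonnegative generator is never two-sided. For nonnegative convex $g$ the
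theorem therefore reduces to the known results of \cite{K} and \cite{DHB}.
\end{remark}

The two-sided case is settled by a stronger statement.

\begin{lemma}\label{lem-two}
Let $g$ be two-sided. For every $\xi\in L^\infty(\F_T)$ and every $y\in\R$, the
equation $(g,\xi)$ has an integrable solution with $Y_0=y$.
\end{lemma}

\begin{proof}
Let $M=|y|\vee\|\xi\|_\infty$. Choose $0=t_0<t_1<\cdots\uparrow T$ such that
$\xi_n=E[\xi|\F_{t_n}]$ satisfies $E|\xi-\xi_n|\leq2^{-n}$ for $n\geq1$. Let
$z_n^+$ be a descending and $z_n^-$ an ascending vector for
\begin{equation*}
\ell=2M+2,\qquad\varepsilon=2^{-n},\qquad\delta=t_{n+1}-t_n .
\end{equation*}
We define $Y$ forward in time by $Y_0=y$ and $dY=-g(Z)\,dt+Z\,dW$. On
$(t_n,t_{n+1}]$ we use $Z=z_n^+$ if $Y_{t_n}\geq\xi_n$, and $Z=z_n^-$ otherwise.
We keep this value until $Y$ reaches $\xi_n$ or has moved by $2^{-n}$ from
$Y_{t_n}$ in the opposite direction. Then we use $Z=0$ until $t_{n+1}$.

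By induction $|Y|\leq M+\sum_{j\leq n}2^{-j}\leq M+2$ on $[t_n,t_{n+1}]$, and
\begin{equation}\label{osc}
|Y_t-Y_{t_n}|\leq|Y_{t_n}-\xi_n|+2^{-n},\qquad t\in[t_n,t_{n+1}].
\end{equation}
We have $|Y_{t_n}-\xi_n|\leq\ell$, and the increments of $W$ after $t_n$ are
independent of $\F_{t_n}$. So (\ref{descent}) gives $P(Y_{t_{n+1}}\neq\xi_n)\leq
2^{-n}$. Consequently
\begin{equation*}
e_{n+1}:=E|Y_{t_{n+1}}-\xi_{n+1}|\leq\ell2^{-n}+E|\xi_{n+1}-\xi_n|
\end{equation*}
is summable. Hence $Y_{t_n}-\xi_n\to0$ a.s., and (\ref{osc}) shows that
$Y_t\to\xi$ a.s. as $t\uparrow T$.

On $(t_n,t_{n+1}]$ the process $Z$ is bounded, and the sign of $g(Z)$ is decided
at time $t_n$. Therefore
\begin{equation*}
E\int_{t_n}^{t_{n+1}}|g(Z_s)|\,ds=E\big|E[Y_{t_{n+1}}-Y_{t_n}|\F_{t_n}]\big|
\leq e_n+2^{-n}.
\end{equation*}
Since $|Z|^2\leq|g(Z)|$, summation gives $E\int_0^T(|Z|^2+|g(Z)|)\,ds<\infty$. The
equation thus extends to $t=T$, with $Y_T=\xi$.
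\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
(iii) $\Longrightarrow$ (ii): If $g$ is quadratic, Kobylanski's existence theorem
\cite{K} gives a solution with $Y$ bounded and $E\int_0^T|Z|^2ds<\infty$. If $g$ is
two-sided, use Lemma \ref{lem-two}.

(ii) $\Longrightarrow$ (i) is trivial.

(i) $\Longrightarrow$ (iii): By symmetry it suffices to find an unsolvable $\xi$
when $g$ is of upper type. For $n\geq1$ let $t_n=T(1-2^{-n})$, and let $z_n$ be a
descending vector for $\ell=1$, $\varepsilon=2^{-n-1}$, $\delta=t_{n+1}-t_n$. Let
$U^n$ be the process
\begin{equation*}
1-g(z_n)(t-t_n)+z_n\cdot(W_t-W_{t_n}),\qquad t\geq t_n,
\end{equation*}
stopped on reaching $\{0,2\}$ or at time $t_{n+1}$. It is a regular solution on
$[t_n,T]$ with values in $[0,2]$. The event $A_n=\{U^n_T>0\}$ has probability at
most $2^{-n-1}$.

Put $\xi=2\cdot\mathbf 1_{\bigcup_nA_n}$. Then $\xi\geq U^n_T$ for all $n$, and
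$P(\xi=0)\geq1/2$. If $Y$ were a solution of $(g,\xi)$, Lemma \ref{lem-comp} would
give $Y_{t_n}\geq U^n_{t_n}=1$ for all $n$. By continuity $\xi\geq1$ a.s., a
contradiction.
\end{proof}

\begin{example}
Let $d=1$. The generators $z^3$, $z^4\sin z$ and $\sinh z$ admit a solution for
every bounded terminal value. The generators $|z|^3$, $z^4\sin^2z$ and $e^z-1$ do
not.
\end{example}

\section{Solvability for Continuous Functionals}\label{sec4}

Let $X$ be an $\R^m$-valued It\^o process, $dX_t=b_t\,dt+\sigma_t\,dW_t$, whose
progressively measurable coefficients satisfy
\begin{equation}\label{coef}
|b_t|+|\sigma_t|\leq\psi\Big(\max_{s\leq t}|X_s|\Big)
\end{equation}
for some nondecreasing $\psi:[0,\infty)\to[0,\infty)$. This covers $W$ itself, and
every non-exploding strong solution of a stochastic differential equation with
locally bounded, possibly path-dependent, coefficients. Path spaces carry the
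uniform norm $\|\cdot\|$.

\begin{theorem}\label{thm-cont}
Let $g$ be any continuous generator and let $X$ satisfy (\ref{coef}). Let
$\Phi:C([0,T];\R^m)\to\R$ be bounded, Borel, and continuous at almost every path
of $X$. Then $(g,\Phi(X))$ has an integrable solution.

If $g$ is of upper (resp. lower) type, upper (resp. lower) semicontinuity at
almost every path is enough.
\end{theorem}

The theorem will follow from a criterion which shows that the jump at time $T$
found in Section \ref{sec3} is the only obstruction to solvability.

\begin{theorem}\label{thm-crit}
Let $g$ be of upper type and $\xi\in L^\infty(\F_T)$. The following are
equivalent:

(i) $(g,\xi)$ is solvable;

(ii) there are supersolutions $Y^1,Y^2,\dots$ of $(g,\xi)$ with
$\inf_nY^n_{T-}=\xi$ a.s.

Suppose that they hold. Let $Y^0$ be any supersolution of $(g,\xi)$, let $s<T$,
and let $\eta\in L^\infty(\F_s)$ satisfy $\eta\geq Y^0_s$. Then $(g,\xi)$ has an
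integrable solution on $[s,T]$ with $Y_s=\eta$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is clear, since solutions are continuous. We assume (ii)
and prove the last assertion, which contains (i).

\emph{Step 1: preparation.} The minimum of two supersolutions $Y',Y''$ of
$(g,\xi)$ is a supersolution. Indeed, by the Tanaka--Meyer formula
\cite[Chapter IV]{P},
\begin{equation*}
d(Y'\wedge Y'')=\mathbf 1_{\{Y'_-\leq Y''_-\}}dY'+\mathbf 1_{\{Y'_->Y''_-\}}dY''-dA
\end{equation*}
with $A$ nondecreasing. We may therefore assume $Y^0\geq Y^1\geq\cdots$, and then
$Y^n_{T-}\downarrow\xi$. Let $(Z^n,K^n)$ correspond to $Y^n$. Lemma \ref{lem-comp}
gives $Y^n\geq-\|\xi\|_\infty$, so there is a constant $M$ which bounds $|\eta|$
and all $|Y^n|$.

Choose $s=t_0<t_1<\cdots\uparrow T$ such that, for $n\geq1$, the event
\begin{equation*}
G_n=\Big\{\sup_{t_n\leq t<T}|Y^n_t-Y^n_{T-}|\leq2^{-n},\ \
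K^n_{T-}-K^n_{t_n}\leq2^{-n}\Big\}
\end{equation*}
has probability at least $1-2^{-n}$. Put $c_0=M+1$ and $c_{n+1}=c_n+2^{-n}$, so
that $c_n\leq M+3$. Let $z_n$ be a descending vector for $\ell=2M+3$,
$\varepsilon=2^{-n}$, $\delta=t_{n+1}-t_n$. Let $H_n$ be the event in
(\ref{descent}) for this vector and the Brownian motion $W_{t_n+\cdot}-W_{t_n}$.

\emph{Step 2: construction.} Set $Y_s=\eta$ and $dY=-g(Z)\,dt+Z\,dW$. Suppose that
$Y$ has been defined up to $t_n$ and that $Y^n_{t_n}\leq Y_{t_n}\leq c_n$. On
$(t_n,t_{n+1}]$ we go through the following phases, as long as time remains:

(a) $Z=z_n$, until the first time $\sigma_n\geq t_n$ at which $Y\leq Y^n$ or
$Y=c_{n+1}$;

(b) $Z=Z^n$, until the first time at which $Y=c_{n+1}$;

(c) $Z=0$.

\noindent The process $Y-Y^n$ has no negative jumps, so it stays nonnegative in
phase (a), including at its end. In phase (b),
\begin{equation}\label{gap}
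Y_t-Y^n_t=Y_{\sigma_n}-Y^n_{\sigma_n}+K^n_t-K^n_{\sigma_n}\geq0 .
\end{equation}
In phase (c), $Y=c_{n+1}>Y^n$. Thus $Y^{n+1}\leq Y^n\leq Y\leq c_{n+1}$ on
$[t_n,t_{n+1}]$, and the induction continues. We obtain a continuous process on
$[s,T)$ with values in $[-M,M+3]$. Lemma \ref{lem-energy}, applied on $[s,t_n]$ for
every $n$, gives $E\int_s^T(|Z|^2+|g(Z)|)\,dt<\infty$.

\emph{Step 3: the terminal value.} By the Borel--Cantelli lemma, almost surely
$G_n\cap H_n$ occurs for all large $n$. On $H_n$ we have $Y<Y_{t_n}+2^{-n}\leq
c_{n+1}$ in phase (a). Since $Y_{t_n}-\ell\leq-M$, this phase ends no later than
$t_{n+1}$, with $Y_{\sigma_n}=Y^n_{\sigma_n}$. On $G_n\cap H_n$, (\ref{gap}) then
gives $Y\leq Y^n+2^{-n}<c_{n+1}$ in phase (b). So phase (c) does not occur, and
\begin{equation*}
Y_t\leq Y^n_{T-}+2^{1-n},\qquad t\in[\sigma_n,t_{n+1}].
\end{equation*}
Using this for $n-1$ and for $n$, we find that for all large $n$
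\begin{equation*}
Y^n_{T-}-2^{-n}\leq Y_t\leq Y^{n-1}_{T-}+2^{2-n}+2^{-n},\qquad t\in[t_n,t_{n+1}].
\end{equation*}
Hence $Y_t\to\xi$ a.s. as $t\uparrow T$, and $Y$ is the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cont}]
By Theorem \ref{thm-all} and symmetry, we may assume that $g$ is of upper type and
that $\Phi$ is upper semicontinuous at almost every path of $X$. Let $\xi=\Phi(X)$
and $M=\sup|\Phi|$. The function
\begin{equation*}
\Phi^r(w)=\sup\{\Phi(v):\|v-w\|<r\}
\end{equation*}
is lower semicontinuous, hence Borel, and $\Phi^r(X)\downarrow\xi$ a.s. as
$r\downarrow0$.

Fix $r\in(0,1]$, $R>0$ and $s\in(0,T)$. Let $A=\{\max_{u\leq s}|X_u|\leq R\}$ and
$\tau=\inf\{t\geq s:|X_t-X_s|=r\}\wedge T$. For $t\in[s,T)$ put, on $A$,
\begin{equation*}
B_t=\Phi^r(X_{\cdot\wedge s})+\frac{2M}{r^2}|X_{t\wedge\tau}-X_s|^2+C(T-t).
\end{equation*}
Put $B_t=M+CT$ for all other $(t,\omega)$ with $t<T$, and $B_T=\xi$.

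We claim that $B$ is a supersolution if $C$ is large, depending on $r$ and $R$ but
not on $s$. On $A$, the coefficients of $X$ are bounded by $\psi(R+1)$ on
$[s,\tau]$. By It\^o's formula the quadratic term has bounded drift and bounded
diffusion coefficient $Z$. It suffices to take $C$ larger than the bound for this
drift plus the bound for $|g(Z)|$. The jump at $s$ is downwards, and so is the jump
at $T$ outside $A$. On $A$, if $|X-X_s|$ reaches $r$ on $[s,T]$, then $B_{T-}\geq
M\geq\xi$. Otherwise $\|X-X_{\cdot\wedge s}\|<r$, and $B_{T-}\geq\Phi^r(X_{\cdot\wedge
s})\geq\xi$. This proves the claim.

As $s\uparrow T$ we have $\|X-X_{\cdot\wedge s}\|\to0$, and so
\begin{equation*}
\limsup_{s\uparrow T}B_{T-}\leq\Phi^{2r}(X)\qquad\text{on }\{\|X\|\leq R\}.
\end{equation*}
The supersolutions with rational $r,R,s$ therefore satisfy condition (ii) of
Theorem \ref{thm-crit}.
\end{proof}

\begin{example}
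Let $X$ be a one-dimensional geometric Brownian motion. The payoff of a digital
barrier option, $\xi=\mathbf 1_{\{\max_{t\leq T}X_t<a\}}$, admits a solution for
every continuous generator, for instance for $g(z)=e^{z^2}\sin^2z$.
\end{example}

\section{$g$-Expectation and H\"older Continuity}\label{sec5}

The solutions constructed so far are far from unique. For uniformly continuous
functionals of $W$ there is a distinguished candidate, and we now ask whether it
solves the equation. We need the following known estimate.

\begin{lemma}[See {\cite[Sections 2 and 3]{CN}}]\label{lem-CN}
Let $g$ be Lipschitz, and let $\Phi:C([0,T];\R^d)\to\R$ be bounded and
$L$-Lipschitz. Then $(g,\Phi(W))$ has a solution with $|Z|\leq\sqrt d\,L$.
\end{lemma}

If $(Y,Z)$ and $(Y',Z')$ are regular solutions with generators $g$ and $g'$, and
$\Delta=\|Y-Y'\|_\infty$, then It\^o's formula for $(Y-Y')^2$ gives
\begin{equation}\label{dZ}
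E\int_0^T|Z-Z'|^2ds\leq\Delta^2+2\Delta\,E\int_0^T|g(Z)-g'(Z')|\,ds .
\end{equation}

Lemma \ref{lem-CN} extends to every continuous $g$. To see this, take Lipschitz
functions $g_k$, vanishing at $0$, which converge to $g$ uniformly on the ball of
radius $\sqrt d\,L$. Let $\varepsilon_{kl}$ be the maximum of $|g_k-g_l|$ on this ball,
and let $(Y^k,Z^k)$ be the corresponding solutions. Then $Y^l_t+\varepsilon_{kl}(T-t)$
is a supersolution for $g_k$. Lemma \ref{lem-comp} and symmetry give
$|Y^k-Y^l|\leq T\varepsilon_{kl}$. By (\ref{dZ}), $Z^k$ converges in $L^2(dt\times dP)$,
and the limit solves $(g,\Phi(W))$.

Now let $\Phi$ be bounded and uniformly continuous, and let $\xi=\Phi(W)$. The
$L$-Lipschitz functionals
\begin{equation*}
\Phi_L(w)=\inf_v\big(\Phi(v)+L\|v-w\|\big)
\end{equation*}
converge to $\Phi$ uniformly. So there are regular solutions $Y^n$ with
$\|Y^n_T-\xi\|_\infty\to0$. By Lemma \ref{lem-comp}, any such sequence converges
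uniformly in $(t,\omega)$, and the limit does not depend on the sequence.

\begin{definition}
This limit is denoted by $(\Eg_t[\xi])_{t\in[0,T]}$ and is called the
$g$-expectation of $\xi$.
\end{definition}

For convex $g$ this is the process constructed in \cite{CS}. Its description as a
minimal supersolution does not need convexity.

\begin{proposition}\label{prop-min}
Assume $\kl>-\infty$. Then $\Eg[\xi]$ is the smallest supersolution of $(g,\xi)$.
Its increasing part $K$ is continuous, and its component $Z$ is the limit in
$L^2(dt\times dP)$ of the approximating processes $Z^n$.
\end{proposition}

\begin{proof}
Write $Y=\Eg[\xi]$. By Lemma \ref{lem-energy} and (\ref{dZ}), $Z^n$ converges in
$L^2$ to some $Z$. Along a subsequence we have $Z^n\to Z$ a.e., and almost surely
$\int_0^T|Z^n-Z|^2ds\to0$ and
\begin{equation*}
\int_0^tg(Z^n_s)\,ds\to A_t:=Y_0-Y_t+\int_0^tZ_s\,dW_s\qquad\text{uniformly in }t.
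\end{equation*}
Fatou's lemma for $g(Z^n)+C_0(1+|Z^n|^2)\geq0$ shows that $g(Z)$ is integrable in
time and that $\int_s^tg(Z_u)\,du\leq A_t-A_s$ for $s\leq t$. Hence
$K=A-\int_0^\cdot g(Z)\,ds$ is continuous and nondecreasing. By Lemma \ref{lem-comp},
any supersolution of $(g,\xi)$ is at least $Y^n-\|Y^n_T-\xi\|_\infty$, hence at least
$Y$.
\end{proof}

We call $\Phi$ $\alpha$-H\"older if $|\Phi(v)-\Phi(w)|\leq H\|v-w\|^\alpha$ for some
$H$. A bounded $\alpha$-H\"older function is H\"older for every smaller exponent.

\begin{theorem}\label{thm-holder}
Let $q>2$ and $\alpha_q=(q-2)/(q-1)$. Assume that $|g(z)|\leq C(1+|z|^q)$.

(i) If $\Phi$ is bounded and $\alpha$-H\"older with $\alpha>\alpha_q$, then
$\Eg[\Phi(W)]$ is a solution, and $E\int_0^T|Z_s|^q\,ds<\infty$.

(ii) If moreover $g(z)\geq c|z|^q-C$ with $c>0$, the same is true for
$\alpha=\alpha_q$.

(iii) Let $g$ be as in (ii) and locally Lipschitz. For every $\alpha\in(0,\alpha_q)$
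there is a bounded $\alpha$-H\"older $\Phi$ such that $\Eg[\Phi(W)]$ is not a
solution. In fact its increasing part satisfies $K_T>0$ a.s.
\end{theorem}

\begin{remark}
Part (i) puts no condition on the sign of $g$. Part (iii) applies to the convex
generator $|z|^q$, and so it shows that ``supersolution'' cannot be replaced by
``solution'' in the result of \cite{CS} on uniformly continuous terminal values.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-holder} (i) and (ii)]
We may assume $\alpha<1$. Put $\beta=\alpha/(1-\alpha)$. Then $\beta>q-2$ in (i) and
$\beta=q-2$ in (ii). We have
\begin{equation*}
0\leq\Phi-\Phi_L\leq\sup_{r\geq0}(Hr^\alpha-Lr)\leq C_1L^{-\beta}.
\end{equation*}
Let $L_n=2^n$, and let $(Y^n,Z^n)$ be the regular solution for $\Phi_{L_n}(W)$.
Writing $Y=\Eg[\Phi(W)]$, we get from Lemma \ref{lem-comp}
\begin{equation}\label{approx}
|Y^n-Y|\leq C_1L_n^{-\beta},\qquad|Z^n|\leq\sqrt d\,L_n .
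\end{equation}

(i) Let $\|\cdot\|_p$ be the norm of $L^p(dt\times dP)$ and let $N_n=\|Z^n\|_q$. By
(\ref{dZ}) and (\ref{approx}),
\begin{equation*}
\|Z^{n+1}-Z^n\|_q^q\leq C_2L_n^{q-2}\|Z^{n+1}-Z^n\|_2^2
\leq C_3L_n^{q-2-\beta}\big(1+N_n^q+N_{n+1}^q\big).
\end{equation*}
Thus $\|Z^{n+1}-Z^n\|_q\leq\varepsilon_n(1+N_n+N_{n+1})$, where
$\sum_n\varepsilon_n<\infty$. For large $n$ this implies
\begin{equation*}
1+N_{n+1}\leq\frac{1+\varepsilon_n}{1-\varepsilon_n}(1+N_n).
\end{equation*}
So $(N_n)$ is bounded, and $Z^n$ converges in $L^q$ to some $Z$. Then $g(Z^n)\to g(Z)$
in $L^1$, and $(Y,Z)$ is a solution.

(ii) By Proposition \ref{prop-min}, $Y$ is a supersolution $(Y,Z,K)$, and $Z^n\to Z$
a.e. along a subsequence. Lemma \ref{lem-energy} and the lower bound on $g$ give
$Z\in L^q$. We must show that $K=0$. Put
\begin{equation*}
\gamma_n=8C(\sqrt d\,L_n)^{q-2},\qquad h_n(y)=\frac{e^{\gamma_ny}}{\gamma_n},\qquad
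D^n=Y^n-Y .
\end{equation*}
Since $\beta=q-2$, (\ref{approx}) shows that $\gamma_n|D^n|\leq b$ for a constant $b$
independent of $n$. Moreover
\begin{equation*}
\mathcal{L}_g^{D^n,Z,Z^n}h_n=-e^{\gamma_nD^n}\Psi_n,\qquad
\Psi_n:=g(Z^n)-g(Z)-\frac{\gamma_n}2|Z^n-Z|^2 .
\end{equation*}
The stochastic integral in Lemma \ref{lem-ito} is here a true martingale. Taking
expectations, we obtain
\begin{equation}\label{Kbound}
e^{-b}E[K_T]\leq\frac{e^b}{\gamma_n}+e^bE\int_0^T\Psi_n^+\,ds .
\end{equation}
If $|Z^n|\leq2|Z|$, then $\Psi_n\leq2C+2^qC|Z|^q$. If $|Z^n|>2|Z|$, then
$|Z^n|\leq2|Z^n-Z|$, so that
\begin{equation*}
C|Z^n|^q\leq4C(\sqrt d\,L_n)^{q-2}|Z^n-Z|^2=\frac{\gamma_n}2|Z^n-Z|^2
\end{equation*}
and $\Psi_n\leq2C$. Thus $\Psi_n^+$ has an integrable majorant independent of $n$.
Also $\Psi_n^+\leq|g(Z^n)-g(Z)|\to0$ a.e. along the subsequence. By dominated
convergence the right side of (\ref{Kbound}) tends to $0$ along it, and $K=0$.
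\end{proof}

For part (iii) we need a family of explicit solutions. Let $g$ be as in (iii), and
let $e_1$ be the first basis vector of $\R^d$. Since $g(0)=0$ and $g$ is locally
Lipschitz, we can choose $\lambda>0$ such that
\begin{equation*}
G(p):=g(-pe_1)+\lambda p\qquad\text{satisfies}\qquad
c_1(p+p^q)\leq G(p)\leq c_2(p+p^q),\quad p\geq0,
\end{equation*}
with $c_1,c_2>0$. The function $p\mapsto\int_p^\infty dr/(2G(r))$ is a decreasing
$C^1$ bijection of $(0,\infty)$. Its inverse $f$ is of class $C^1$ and satisfies
\begin{equation*}
f'=-2G(f),\qquad f(x)\leq C_4x^{-1/(q-1)},\qquad
\int_0^\infty f(x)\,dx=\int_0^\infty\frac{p\,dp}{2G(p)}<\infty .
\end{equation*}
Hence $F(x)=\int_0^xf(u)\,du$ is bounded, increasing and concave, and
\begin{equation}\label{Fholder}
|F(x)-F(x')|\leq F(|x-x'|)\leq C_5|x-x'|^{\alpha_q}.
\end{equation}
Put
\begin{equation*}
B_t=W^1_t-\lambda t,\qquad S_t=\max_{u\leq t}B_u,\qquad R_t=S_t-B_t .
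\end{equation*}
For a continuous $\rho:[0,\infty)\to[0,\infty)$, positive a.e. and such that
$f\circ\rho$ is integrable, define the bounded process
\begin{equation}\label{AY}
Y^\rho_t=F\big(R_t+\rho(S_t)\big)-F\big(\rho(S_t)\big)-\int_0^{S_t}f(\rho(y))\,dy .
\end{equation}

\begin{lemma}\label{lem-AY}
If $\rho$ is also locally Lipschitz and $\inf\rho>0$, then $Y^\rho$ is a regular
solution.
\end{lemma}

\begin{proof}
Let $Q=R+\rho(S)$ and $Z=-f(Q)e_1$, so that $|Z|\leq f(\inf\rho)$. The measures $dS$
and $d\rho(S)$ are carried by $\{R=0\}$, where $Q=\rho(S)$. It\^o's formula gives
\begin{equation*}
dF(Q)=f(\rho(S))\big(dS+d\rho(S)\big)+\big(\lambda f(Q)-G(f(Q))\big)dt-f(Q)\,dW^1 .
\end{equation*}
The first term is the differential of $\int_0^Sf(\rho(y))\,dy+F(\rho(S))$. The rest
equals $-g(Z)\,dt+Z\,dW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-holder} (iii)]
\emph{Step 1: the terminal value.} Let $\theta=2^{-1/\alpha}<1/2$. Let
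$\mathcal C\subset[0,1]$ be the symmetric Cantor set whose $k$th generation consists
of $2^k$ basic intervals of length $\theta^k$. Let $\nu$ be its Cantor function,
extended by $0$ on $(-\infty,0]$ and by $1$ on $[1,\infty)$. Then $\nu$ is
$\alpha$-H\"older and positive on $(0,\infty)$. Let
$\rho(y)=\operatorname{dist}(y,\mathcal C)$ for $y\geq0$.

We claim that $J(x)=\int_0^xf(\rho(y))\,dy$ is bounded and $\alpha_q$-H\"older. If an
interval $I\subset[0,\infty)$ does not meet $\mathcal C$, then
$\int_If(\rho)\,dy\leq2F(|I|)$. The set $\mathcal C$ is Lebesgue null, and
$2\theta^{\alpha_q}<2\theta^\alpha=1$. So by (\ref{Fholder}) the integral over a basic
interval of generation $k$ is at most
\begin{equation*}
2C_5\sum_{j\geq0}2^j\theta^{(k+j)\alpha_q}=C_6\,\theta^{k\alpha_q}.
\end{equation*}
In particular $\sup J\leq C_6+\sup F$. An interval $I$ with
$\theta^{k+1}<|I|\leq\theta^k$ meets at most two basic intervals of generation $k$. The
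rest of $I$ consists of at most three intervals which do not meet $\mathcal C$. Hence
$\int_If(\rho)\,dy\leq C_7|I|^{\alpha_q}$, as claimed.

Define $Y^\rho$ by (\ref{AY}), and put
\begin{equation*}
\xi_0=Y^\rho_T,\qquad\xi_1=Y^\rho_T-\nu(S_T).
\end{equation*}
The variables $S_T$ and $R_T$ are Lipschitz functionals of $W$, and $\rho$ is
Lipschitz. So $\xi_0$ and $\xi_1$ are bounded $\alpha$-H\"older functionals of $W$.

\emph{Step 2: the $g$-expectations.} Let $\nu_n$ be the convolution of $\nu$ with a
smooth probability density supported in $[-1/n,1/n]$. For $i=0,1$ define
$\rho_{i,n}:[0,\infty)\to(0,\infty)$ by
\begin{equation*}
f(\rho_{i,n})=f\big(\rho+\tfrac1n\big)+i\,\nu_n' .
\end{equation*}
The right side is positive, bounded, locally Lipschitz and integrable. So Lemma
\ref{lem-AY} applies to $\rho_{i,n}$.

Since $f$ is decreasing and $\nu_n'\geq0$, we have $0<\rho_{i,n}\leq\rho+1/n$. Equality
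holds where $\rho>1/n$, because $\nu_n'$ vanishes there. Thus
$|\rho_{i,n}-\rho|\leq2/n$. Next, $f(\rho+1/n)\to f(\rho)$ in $L^1(0,\infty)$ by monotone
convergence, and $\nu_n\to\nu$ uniformly. Therefore
\begin{equation*}
\int_0^xf(\rho_{i,n}(y))\,dy\to J(x)+i\,\nu(x)\qquad\text{uniformly in }x\geq0 .
\end{equation*}
Together with (\ref{Fholder}), this shows that the regular solutions $Y^{\rho_{i,n}}$
converge to $Y^\rho-i\,\nu(S)$ uniformly in $(t,\omega)$. By the definition of the
$g$-expectation,
\begin{equation}\label{two}
\Eg_t[\xi_0]=Y^\rho_t,\qquad\Eg_t[\xi_1]=Y^\rho_t-\nu(S_t).
\end{equation}

\emph{Step 3: the increasing part.} By Proposition \ref{prop-min} the first process in
(\ref{two}) is a supersolution $(Y^\rho,Z,K^0)$. The second one then has the same $Z$,
and its increasing part is $K=K^0+\nu(S)$. As $S_T>0$ a.s., we conclude that
$K_T\geq\nu(S_T)>0$ a.s.
\end{proof}

\section{More Properties of Solutions}\label{sec6}

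The non-uniqueness theorem of \cite{DHB} extends to all continuous generators.

\begin{corollary}
If $g$ is not quadratic, every solvable equation $(g,\xi)$ has infinitely many
integrable solutions.
\end{corollary}

\begin{proof}
For two-sided $g$ use Lemma \ref{lem-two}. For $g$ of upper type, let $Y^0$ be a
solution. Theorem \ref{thm-crit} gives an integrable solution starting from any
$y\geq Y^0_0$. The lower type is symmetric.
\end{proof}

Irregularity of $\xi$ prevents existence only when it is revealed close to time $T$.

\begin{corollary}
If $\xi\in L^\infty(\F_s)$ for some $s<T$, then $(g,\xi)$ is solvable for every
continuous $g$.
\end{corollary}

\begin{proof}
It is enough to consider the upper type. The process equal to $\|\xi\|_\infty$ on
$[0,s)$ and to $\xi$ on $[s,T]$ is a supersolution with no jump at $T$. (We may take
$s>0$.) Apply Theorem \ref{thm-crit}.
\end{proof}

A quadratic equation always has a smallest solution \cite{K}. Beyond quadratic growth,
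the lower envelope of the solutions is attained at each fixed time, but it need not be
a solution itself.

\begin{corollary}
Let $g$ be of upper type, and let $\xi=\Phi(W)$ with $\Phi$ bounded and uniformly
continuous.

(i) The initial values of the solutions of $(g,\xi)$ fill the half-line
$[\Eg_0[\xi],\infty)$.

(ii) For every $t\in[0,T]$ there is a solution with $Y_t=\Eg_t[\xi]$.

(iii) A smallest solution exists if and only if $\Eg[\xi]$ is a solution.

\noindent In particular, for $g(z)=|z|^q$ with $q>2$, a smallest solution exists for all
bounded $\alpha$-H\"older $\Phi$ if and only if $\alpha\geq(q-2)/(q-1)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop-min}, $\Eg[\xi]$ is a continuous supersolution which lies below
every solution. So (i) follows from Theorem \ref{thm-crit}. For (ii) with $0<t<T$, apply
that theorem on $[0,t]$ with terminal value $\Eg_t[\xi]$, then on $[t,T]$ with
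$\eta=\Eg_t[\xi]$, and concatenate the two solutions. The cases $t=0$ and $t=T$ follow from
(i). By (ii), a smallest solution must equal $\Eg[\xi]$, which gives (iii). The last
assertion now follows from Theorem \ref{thm-holder}.
\end{proof}

\begin{remark}
As in \cite{DHB}, the generator depends on $z$ only. Some restriction on its dependence
on $(t,\omega)$ is necessary in Theorem \ref{thm-cont}. Indeed, Theorem \ref{thm-all} gives
$\zeta\in L^\infty(\F_{T/2})$ which is unsolvable on $[0,T/2]$ for the generator $|z|^3$.
Take the generator equal to $|z|^3$ on $[0,T/2]$ and to $2\zeta/T$ on $(T/2,T]$, and take
$\xi=0$. Any bounded solution would satisfy $Y_{T/2}=\zeta$, so there is none.
\end{remark}

\end{document}
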